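# Closed formulas for convex and column-convex permutominoes, and the growth of all permutominoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disanto, Frosini, Pinzani and Rinaldi found a closed formula for the number of convex permutominoes. We refine it to a three-term binomial formula that records the numbers of reentrant corners of all four types. We then drop row convexity and enumerate column-convex permutominoes exactly. This proves the asymptotic conjecture of Beaton, Disanto, Guttmann and Rinaldi and identifies its constants. Finally, we drop convexity altogether and prove that the number $p_n$ of all permutominoes satisfies $(p_n/n!)^{1/n}\to\mu$, where $3\le\mu\le2+\sqrt6$.

## 1. Introduction

A *permutomino of size $n$* is a simple polygon in $[0,n]^2$ with axis-parallel sides, having exactly one side on each of the lines $x=0,\dots,n$ and $y=0,\dots,n$, and no other sides. It is *column-convex* if each column of its cells is connected, and *convex* if each row is connected too. Let $f_n$, $c_n$ and $p_n$ count the convex, column-convex and arbitrary permutominoes of size $n$.

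### Previous results

The main theorem of Disanto, Frosini, Pinzani and Rinaldi [6], obtained independently by Boldi, Lonati, Radicioni and Santini [3], is

$$f_n=2(n+3)4^{n-2}-\frac n2\binom{2n}{n}.\tag{1}$$

Bijective proofs were given in [5] and by Duchi [7]. The strongest refinement I know is Duchi's algebraic generating function, which records the size, the number of upper sides and the number of left sides.

The extension to column-convex permutominoes is the second open problem in [6]. Beaton, Disanto, Guttmann and Rinaldi [1] obtained a recursive construction, a functional equation which they left unsolved, and upper and lower bounds. From numerical analysis they conjectured that

$$c_n\sim\kappa\,(n+1)!\,h^n,\qquad \kappa\approx0.34191,\quad h\approx1.38593.\tag{2}$$

For arbitrary permutominoes there is a generation algorithm due to Tomás [12]. I know of no earlier result establishing a growth constant.

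### New results

A convex permutomino of size $n$ has $n-1$ reentrant corners. It has *type* $(a,b,c,d)$ if $a,b,c,d$ of them lie on its north-west, north-east, south-east and south-west staircases, respectively. These are the corners called $\alpha,\beta,\gamma,\delta$ in [6]. We use the convention $\binom N{-1}=0$.

**Theorem 1.** Let $a,b,c,d\ge0$ and $N=a+b+c+d$. The number of convex permutominoes of type $(a,b,c,d)$ is

$$\binom N{a+b}\binom N{a+d}-\binom N{a-1}\binom N{c-1}-\binom N{b-1}\binom N{d-1}.\tag{3}$$

Summing (3) over all types with $N=n-1$ gives (1). Duchi's statistics amount to $N$, $a+b$ and $a+d$, so (3) also strictly refines her enumeration.

Next, let $c_{i,j}$ count the column-convex permutominoes with $i+1$ lower and $j+1$ upper horizontal sides. These have size $i+j+1$.

**Theorem 2.** We have

$$\sum_{i,j\ge0}\frac{c_{i,j}\,x^iy^j}{(i+j+2)!}=\frac{E}{1-xyE},\qquad E=\sum_{k\ge0}\frac{(x+y-xy)^k}{k+2}.\tag{4}$$

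In particular,

$$G(t):=1+\sum_{n\ge1}c_n\frac{t^{n+1}}{(n+1)!}=\frac{(2-t)^2}{2\bigl(2-t+\log(1-t)\bigr)}.\tag{5}$$

With ${m\brack k}$ denoting the unsigned Stirling numbers of the first kind,

$$c_n=\frac{n!}{2}+(n+1)!\sum_{2\le k\le m\le n+1}\frac{k!}{m!}{m\brack k}\binom{n+k-m-1}{k-2}2^{m-k-n-1}.\tag{6}$$

The first values are $1,4,22,152$, in agreement with [1] and OEIS A196275.

**Theorem 3.** Let $\omega=0.2784645\ldots$ be the positive solution of $\omega e^{\omega}=e^{-1}$, and put

$$h=\frac1{1-\omega}=1.385933\ldots,\qquad \kappa=\frac{\omega(1+\omega)}{2(1-\omega)^2}=0.341911\ldots.$$

For every $n\ge1$,

$$\frac{c_n}{(n+1)!}=\kappa h^n+R_n,\qquad R_n=\frac12\int_1^\infty\frac{(t-2)^2\,t^{-n-2}\,dt}{(2-t+\log(t-1))^2+\pi^2}.\tag{7}$$

Moreover $R_n\sim1/(2n\log^2n)$, so conjecture (2) holds. The sequence $(c_n)$ satisfies no nontrivial linear recurrence with polynomial coefficients.

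**Theorem 4.** The limit $\mu=\lim_{n\to\infty}(p_n/n!)^{1/n}$ exists, and

$$3\le\mu\le2+\sqrt6.$$

Furthermore, $p_n\le\frac12(n+1)!\,\mu^{n-1}$ for all $n\ge1$.

Since $h<3$, column-convex permutominoes are exponentially rare among all permutominoes. The exact value of $\mu$ is not determined here.

### Methods

Theorem 1 combines the description of reentrant corners in [2], an encoding close to Duchi's [7], and the classical exchange of tails of lattice paths [9]. Subtracting self-crossing shapes is an idea also used in [5]. Tail exchange was applied to ordinary convex polyominoes in [4, 10].

For the other theorems we count orderings by volumes, as in [11], and compute the volumes with integral operators, as is done for consecutive permutation patterns in [8].

## 2. Convex permutominoes: proof of Theorem 1

Write $[N]=\{1,\dots,N\}$. A *configuration* of type $(a,b,c,d)$ is a set of $N$ points of $[N]^2$, one in each row and column, divided into classes $A,B,C,D$ of sizes $a,b,c,d$, such that:

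1. from left to right, $A$ and $C$ are increasing, and $B$ and $D$ are decreasing;
2. $A$ lies entirely to the left of $B$, $D$ to the left of $C$, $A$ above $D$, and $B$ above $C$.

An *$AC$-conflict* is a point of $C$ strictly north-west of a point of $A$. A *$BD$-conflict* is a point of $D$ strictly north-east of a point of $B$.

**Lemma 5** (Bernini, Disanto, Pinzani and Rinaldi [2, §3.1]). Taking reentrant corners is a bijection from convex permutominoes of type $(a,b,c,d)$ to configurations of that type with no conflict.

The inverse map removes from $[0,N+1]^2$ the north-west quadrant of each point of $A$, the north-east quadrant of each point of $B$, and so on. Condition 2 says that adjacent removed regions are disjoint. The absence of conflicts says that opposite ones are disjoint.

**Counting all configurations.** Let $X$ be the set of abscissas of $A\cup B$, and $Y$ the set of ordinates of $A\cup D$. List these sets and their complements in increasing order:

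$$X=\{u_1,\dots,u_{a+b}\},\qquad [N]\setminus X=\{v_1,\dots,v_{c+d}\},$$
$$Y=\{l_1,\dots,l_{a+d}\},\qquad [N]\setminus Y=\{r_1,\dots,r_{b+c}\}.$$

Conditions 1 and 2 force the points of the four classes, from left to right, to be

$$A_s=(u_s,l_{d+s}),\quad B_s=(u_{a+s},r_{b+c+1-s}),\quad C_s=(v_{d+s},r_s),\quad D_s=(v_s,l_{d+1-s}).$$

Conversely, these formulas give a configuration for any $X,Y$ of the stated sizes. So there are $\binom N{a+b}\binom N{a+d}$ configurations.

**The two kinds of conflict exclude each other.** An $AC$-conflict gives $v_{d+1}<u_a$, and a $BD$-conflict gives $u_{a+1}<v_d$. Together they would give $v_{d+1}<v_d$, which is false.

**Counting configurations with an $AC$-conflict.** Define two lattice paths with $N$ steps, each east or north.

- The path $P$ goes from $(1,-d-1)$ to $(a+b+1,c-1)$. Its $m$th step is east exactly when $m\in X$.
- The path $Q$ goes from $(-d,0)$ to $(a,b+c)$. Its $m$th step is east exactly when $m\in Y$.

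Put $X_m=|X\cap[m]|$ and $Y_m=|Y\cap[m]|$. After $m$ steps the paths are at

$$(X_m+1,\ m-X_m-d-1)\qquad\text{and}\qquad(Y_m-d,\ m-Y_m).$$

Both points have coordinate sum $m-d$, so the paths can meet only after equally many steps. We claim that they meet if and only if there is an $AC$-conflict.

Suppose they meet at $(s,t-1)$ after $m$ steps. Then

$$s=X_m+1=Y_m-d,\qquad t=m-X_m-d=m-Y_m+1.$$

Hence $1\le s\le a$ and $1\le t\le c$. The same equalities give $v_{d+t}\le m<u_s$ and $l_{d+s}\le m<r_t$. Thus $C_t$ is strictly north-west of $A_s$.

Suppose they do not meet. The difference of their abscissas starts at $d+1$ and changes by at most one per step, so it stays positive. Thus $Y_m\le X_m+d$ for all $m$. Taking $m=l_{d+s}$ gives $X_m\ge s$, that is, $u_s\le l_{d+s}$. Taking $m=v_{d+t}$ gives $m-Y_m\ge t$, that is, $r_t\le v_{d+t}$. So $A$ lies on or above the main diagonal and $C$ lies on or below it, and there is no $AC$-conflict. This proves the claim.

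Now exchange the tails of $P$ and $Q$ at their first common vertex. This produces a pair of paths

$$(1,-d-1)\to(a,b+c),\qquad(-d,0)\to(a+b+1,c-1).$$

Every pair with these endpoints meets, because the difference of abscissas changes sign. The exchange is therefore a bijection onto all such pairs. The first path has $a-1$ east steps and the second has $c-1$ north steps, so there are $\binom N{a-1}\binom N{c-1}$ pairs.

By left–right reflection, $\binom N{b-1}\binom N{d-1}$ configurations have a $BD$-conflict. Subtracting both counts proves (3). ∎

**Recovering (1).** Put $w_z=\binom{2N}{N+z}$. For $0\le i,j\le N$, the number of types with $a+b=i$ and $a+d=j$ is

$$1+\tfrac12\bigl(N-|i-j|-|i+j-N|\bigr).$$

By Vandermonde's identity, the first product in (3) sums to $(1+N/2)4^N-2\sum_{z\ge1}zw_z$. Each of the other two products sums to $\sum_{z\ge1}(z-1)w_z$. Since $\sum_{z\ge1}zw_z=Nw_0/2$ and $2\sum_{z\ge1}w_z=4^N-w_0$, the total is

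$$(2+N/2)4^N-(2N+1)\binom{2N}N.$$

This is (1) with $n=N+1$.

## 3. Permutominoes as volumes

For even $k\ge2$, let $\Delta_k=\{0<y_1<\dots<y_k<1\}$. Its elements are called *states*. Put $y_0=0$ and $y_{k+1}=1$, and let $g_i=y_{i+1}-y_i$, for $0\le i\le k$, be the *gaps*. They sum to $1$.

A state records the heights of the horizontal sides that cross one column. We allow three kinds of *step*.

- *Move $i$*, for $1\le i\le k$: replace $y_i$ by a new height in $(y_{i-1},y_{i+1})$.
- *Birth $i$*, for $0\le i\le k$: insert two new heights $z<z'$ in $(y_i,y_{i+1})$.
- *Death $i$*, for $1\le i<k$ and $k\ge4$: delete $y_i$ and $y_{i+1}$.

A *scheme* of length $N$ is a sequence of $N$ steps, with their indices but without numerical heights, that starts and ends at $k=2$. A *realization* of it is a choice of the initial state and of all new heights. Births and deaths are equally numerous, so a realization is a point of $(0,1)^{N+2}$. The *volume* of the scheme is the Lebesgue measure of its set of realizations.

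Draw a realization with distinct heights as follows.

- Draw its $m$th state as horizontal segments over $[m-1,m]$, for $1\le m\le N+1$.
- At abscissa $m$, for $1\le m\le N$, join the two heights involved in step $m$ by a vertical segment.
- Close the two ends by vertical segments at abscissas $0$ and $N+1$.

The result is a disjoint union of simple closed curves, whose number depends only on the scheme. Call the scheme *connected* if there is exactly one curve.

**Lemma 6.** The total volume of the connected schemes of length $n-1$ is $p_n/(n+1)!$. The total volume of the schemes consisting of $i$ copies of move 1 and $j$ copies of move 2 is $c_{i,j}/(i+j+2)!$.

*Proof.* Whether $n+1$ distinct heights realize a scheme depends only on their relative order. Each order occupies volume $1/(n+1)!$. For a connected scheme, replacing the heights by their ranks $0,\dots,n$ gives a permutomino.

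Conversely, sweep a permutomino from left to right. Each line $x=1,\dots,n-1$ contains one vertical side, which meets no horizontal side except the two attached to it. These two extend in opposite directions, both to the right, or both to the left. The three cases are a move, a birth and a death. This recovers the scheme and the order of the heights uniquely.

Finally, a permutomino is column-convex exactly when $k=2$ throughout. Each move 1 then starts a new lower side, and each move 2 starts a new upper side. ∎

For a step $\sigma$, let $(T_\sigma f)(y)$ be the integral of $f(\text{new state})$ over the new heights, starting from the state $y$. For a death this is just evaluation at the new state. By Fubini's theorem, the scheme $\sigma_1\cdots\sigma_N$ has volume

$$\int_{\Delta_2}T_{\sigma_1}\cdots T_{\sigma_N}1.\tag{8}$$

## 4. Column-convex permutominoes

### Proof of Theorem 2

Let $F$ be the left side of (4). It suffices to prove (4) for small positive $x,y$. On the triangle $0\le u\le v\le1$, the two moves act by

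$$(T_1f)(u,v)=\int_0^vf(z,v)\,dz,\qquad(T_2f)(u,v)=\int_u^1f(u,z)\,dz.$$

Both operators have norm at most $1$ on continuous functions. Hence $\Phi=\sum_{N\ge0}(xT_1+yT_2)^N1$ converges uniformly, and $F=\int_{\Delta_2}\Phi$ by Lemma 6.

The key point is that $T_1\Phi$ depends only on $v$, and $T_2\Phi$ only on $u$. Therefore

$$\Phi(u,v)=1+U(u)+V(v),\qquad U=yT_2\Phi,\quad V=xT_1\Phi.$$

Put $p(z)=1-xz$ and $q(z)=1-y+yz$. Substituting this form of $\Phi$ into the definitions of $U$ and $V$ gives

$$p(z)V(z)=x\int_0^z(1+U),\qquad q(z)U(z)=y\int_z^1(1+V).$$

Thus $U$ and $V$ are continuously differentiable, and $V(0)=U(1)=0$. With $s(z)=1+U(z)+V(z)$, differentiation gives

$$pV'=xs,\qquad qU'=-ys.$$

It follows that $s'=(x/p-y/q)s$, that is, $(pqs)'=0$. So for some constant $\Gamma=\Gamma(x,y)$,

$$s=\frac{\Gamma}{pq},\qquad V'=\frac{x\Gamma}{p^2q}.\tag{9}$$

Put $\theta=x+y-xy$ and $\Lambda=-\log(1-\theta)=-\log(1-x)-\log(1-y)$. Then $E=(\Lambda-\theta)/\theta^2$. Since $yp+xq=\theta$,

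$$\int_0^1\frac{dz}{pq}=\frac1\theta\int_0^1\Bigl(\frac yq+\frac xp\Bigr)dz=\frac\Lambda\theta.$$

Using the same identity and $\int_0^1p^{-2}\,dz=1/(1-x)$, we get

$$\int_0^1\frac{dz}{p^2q}=\frac1\theta\Bigl(\frac{y\Lambda}\theta+\frac x{1-x}\Bigr)=\frac1{1-x}+yE.\tag{10}$$

The last equality uses $x=\theta-y(1-x)$.

By (9) and (10), the boundary condition $s(1)=1+V(1)$ reads

$$\frac\Gamma{1-x}=1+x\Gamma\Bigl(\frac1{1-x}+yE\Bigr).$$

Hence $\Gamma=1/(1-xyE)$. Finally, $1-z=(1-q)/y$, so

$$F=\frac1x\int_0^1V\,dz=\frac1x\int_0^1(1-z)V'\,dz=\frac\Gamma y\int_0^1\Bigl(\frac1{p^2q}-\frac1{p^2}\Bigr)dz=\Gamma E.$$

This proves (4).

Set $x=y=t$. Then $G=1+t^2F=1/(1-t^2E)$, while $\theta=t(2-t)$ and $\Lambda=-2\log(1-t)$. Thus

$$1-t^2E=\frac{(2-t)^2+t(2-t)+2\log(1-t)}{(2-t)^2},$$

which gives (5).

To obtain (6), expand (5) as

$$G=\frac12\sum_{k\ge0}(-\log(1-t))^k(2-t)^{1-k}.$$

For $n\ge1$, the term $k=0$ contributes nothing to $c_n$, and the term $k=1$ contributes $n!/2$. For $k\ge2$, extract the coefficient of $t^{n+1}$ using

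$$(-\log(1-t))^k=k!\sum_{m\ge k}{m\brack k}\frac{t^m}{m!},\qquad(2-t)^{1-k}=\sum_{r\ge0}\binom{k-2+r}{k-2}\frac{t^r}{2^{k-1+r}}.$$

This gives (6). ∎

### Proof of Theorem 3

**The exact formula.** By (5), $G$ is meromorphic on $\mathbb C\setminus[1,\infty)$. With $w=1-t$, its denominator vanishes when $1+w+\log w=0$. The imaginary parts of $w$ and of the principal logarithm $\log w$ have the same sign, so $w$ must be real and positive. By monotonicity, the only solution is $w=\omega$.

Thus the only pole is $t=1-\omega$. The derivative of $2-t+\log(1-t)$ there is $-(1+\omega)/\omega$, so the pole is simple, with residue $-\omega(1+\omega)/2$.

Integrate $G(t)t^{-n-2}$ over a keyhole contour around $[1,\infty)$. We have $G(t)\to0$ as $t\to1$, and $G(t)=O(|t|)$ at infinity. For $n\ge1$, both circular parts therefore vanish in the limit. The residue theorem gives

$$\frac{c_n}{(n+1)!}=\frac{\omega(1+\omega)}{2(1-\omega)^{n+2}}+\frac1\pi\int_1^\infty\operatorname{Im}G(t+i0)\,t^{-n-2}\,dt.$$

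On the upper side of the cut, $\log(1-t)=\log(t-1)-i\pi$. Substituting this proves (7).

**The remainder.** The integrand in (7) is at most $t^{-n}$. So the range $t>1+n^{-1/2}$ contributes less than any fixed negative power of $n$.

In the remaining range put $t=1+u/n$, with $0<u\le\sqrt n$. There $2-t+\log(t-1)\le1-\frac12\log n$. Hence the ratio of $\log^2n$ to the denominator in (7) is uniformly bounded for large $n$, and it tends to $1$ for fixed $u$. The numerator tends to $e^{-u}$ and is at most $(1+u/2)^{-2}$ for $n\ge2$. Dominated convergence gives $n\log^2n\cdot R_n\to\frac12$.

**No recurrence.** Suppose $(c_n)$ satisfied a nontrivial linear recurrence with polynomial coefficients. Then so would $c_n/(n+1)!$, and $G$ would satisfy a nontrivial linear differential equation with polynomial coefficients. All singularities of all analytic continuations of $G$ would lie over a finite set of values of $t$.

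In the variable $z=\log(1-t)$,

$$G=\frac{(1+e^z)^2}{2(1+z+e^z)}.$$

The function $1+z+e^z$ has infinitely many zeros. Otherwise Hadamard's factorization theorem would make it a polynomial times a single exponential $e^{\lambda z}$, contradicting the linear independence of distinct exponentials over $\mathbb C[z]$.

At each zero the numerator equals $z^2\ne0$, and $t=1-e^z=2+z$. So continuations of $G$ have poles over infinitely many values of $t$, a contradiction. ∎

## 5. All permutominoes: proof of Theorem 4

Put $m_N=2p_{N+1}/(N+2)!$. We work in the Hilbert space $\bigoplus_{k=2,4,\dots}L^2(\Delta_k)$. Let $\mathbf e$ be the unit vector equal to $\sqrt2$ on $\Delta_2$ and to zero elsewhere.

By Fubini's theorem, each move operator is symmetric. Likewise, birth $i$ from $\Delta_k$ is adjoint to death $i+1$ from $\Delta_{k+2}$.

### 5.1 The upper bound

Let $\mathcal M$ be the sum of all move operators and $\mathcal D$ the sum of all death operators. We have

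$$\mathcal M1=\sum_{i=1}^k(g_{i-1}+g_i)=2-g_0-g_k\in[1,2].\tag{11}$$

Cauchy–Schwarz gives $|\mathcal Mf|^2\le2\mathcal M(|f|^2)$. Integrating, and using symmetry and (11), gives $\|\mathcal M\|\le2$.

For $y\in\Delta_k$ with $k\ge4$, let $y^{(i)}$ be the result of death $i$, and put $w_i=y_{i+2}-y_{i-1}$. Each gap occurs in at most three of the $w_i$, so $\sum_iw_i\le3$. By Cauchy–Schwarz,

$$|\mathcal Df(y)|^2\le3\sum_{i=1}^{k-1}\frac{|f(y^{(i)})|^2}{w_i}.$$

For fixed $z=y^{(i)}$, the number $w_i$ is the gap $g_{i-1}(z)$, and the deleted pair ranges over a triangle of area $w_i^2/2$. Therefore

$$\int_{\Delta_k}|\mathcal Df|^2\le\frac32\int_{\Delta_{k-2}}|f(z)|^2\sum_{i=0}^{k-2}g_i(z)\,dz=\frac32\int_{\Delta_{k-2}}|f|^2.$$

So $\|\mathcal D\|\le\sqrt{3/2}$. The sum of all birth operators is $\mathcal D^*$. Summing (8) over all schemes, connected or not, gives

$$m_N\le\langle\mathbf e,(\mathcal M+\mathcal D+\mathcal D^*)^N\mathbf e\rangle\le(2+\sqrt6)^N.\tag{12}$$

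### 5.2 Existence of the limit

Let $H_N$ be the sum of $T_{\sigma_1}\cdots T_{\sigma_N}$ over the connected schemes of length $N$. It is a bounded operator on $L^2(\Delta_2)$ that preserves nonnegativity. By Lemma 6, $m_N=\langle\mathbf e,H_N\mathbf e\rangle$.

Taking the adjoint replaces each scheme by its left–right mirror image, which is again connected. So $H_N$ is self-adjoint.

The concatenation of two connected schemes is connected. Indeed, remove the right closing side from the first curve and the left closing side from the second. This leaves two arcs, which are then joined at both ends. Concatenation is injective when the two lengths are fixed, so

$$H_{N+N'}f\ge H_NH_{N'}f\qquad\text{for }f\ge0.$$

By (11), $H_1\mathbf e\ge\mathbf e$, and hence $(m_N)$ is nondecreasing. Jensen's inequality for the spectral measure of $H_N$ at $\mathbf e$ gives

$$m_{2jN}\ge\langle\mathbf e,H_N^{2j}\mathbf e\rangle\ge m_N^{2j}\qquad(j\ge1).$$

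Together these facts imply $\liminf_r m_r^{1/r}\ge m_N^{1/N}$ for every $N\ge1$. Thus $m_N^{1/N}$ converges to $\mu:=\sup_Nm_N^{1/N}$, and $\mu\le2+\sqrt6$ by (12). It follows that $(p_n/n!)^{1/n}\to\mu$ and that $p_n\le\frac12(n+1)!\,\mu^{n-1}$.

### 5.3 The lower bound

Draw a sequence of steps from left to right, including the initial vertical side. As long as no curve has closed, the drawing consists of arcs that match the $k$ current heights in $k/2$ pairs. An *extended state* is a state together with this matching.

Call a step *safe* unless it is a death joining the two ends of one arc. At least $k/2-1$ of the $k-1$ deaths are safe. A scheme consisting of safe steps is connected, since only one arc remains at its end.

Let $S$ be the sum of the operators of all safe steps, acting on nonnegative functions of extended states. Fix an integer $L\ge3$ and a number $0<\lambda<2+\cos(\pi/L)$. Put

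$$s_j=\sin(\pi j/L)\quad(0\le j<L),\qquad s_L=s_{L-1}/5,\qquad s_{L+1}=0.$$

For an even integer $K$, define $\varphi=K^js_j$ on extended states with $k=K+2j$ and $1\le j\le L$. Put $\varphi=0$ elsewhere.

**Claim.** If $K$ is large enough, then $S\varphi\ge\lambda\varphi$ everywhere.

*Proof.* We need only consider $k=K+2j$ with $1\le j\le L$. Moves have total volume $2-g_0-g_k$, births have total volume $\frac12\sum g_i^2$, and at least $K/2$ deaths are safe. Thus

$$K^{-j}S\varphi\ge s_j(2-g_0-g_k)+\frac{Ks_{j+1}}2\sum_{i=0}^kg_i^2+\frac{s_{j-1}}2.\tag{13}$$

For $j=L$, the right side is at least $s_L+\frac52s_L>\lambda s_L$.

For $j<L$, write $s=s_j$ and $s'=s_{j+1}>0$. Completing squares gives

$$\frac{Ks'}2g^2\ge s'g-\frac{s'}{2K},\qquad\frac{Ks'}2g^2-sg\ge s'g-\frac{(s+s')^2}{2Ks'}.$$

Apply the first inequality to the $k-1$ inner gaps and the second to $g_0$ and $g_k$. The gaps sum to $1$ and $k\le K+2L$, so the right side of (13) is at least

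$$2s_j+\frac{s_{j-1}+s_{j+1}}2-O(1/K)\ \ge\ \bigl(2+\cos(\pi/L)\bigr)s_j-O(1/K).$$

The implied constant depends only on $L$. For large $K$ this is at least $\lambda s_j$, which proves the claim.

Fix such a $K$. Then $S^r\varphi\ge\lambda^r\varphi$ for all $r$, and $\varphi$ is bounded. Consequently, from any extended state with $k=K+2$, the safe sequences of $r$ steps that end in the support of $\varphi$ have total volume at least $\varepsilon\lambda^r$. Here $\varepsilon=Ks_1/\max\varphi>0$ is independent of $r$ and of the starting state.

Complete these sequences to schemes as follows.

1. Prepend a fixed sequence of $K/2$ births. Together with the initial state, it has volume $1/(K+2)!$.
2. If the sequence ends at $k=K+2j$, append $K/2+j-1$ safe deaths to reach $k=2$. A safe death exists whenever $k\ge4$, and deaths do not change the volume.
3. Append $L-j$ moves in all possible ways. By (11), this does not decrease the total volume.

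The resulting schemes are distinct and connected, and all have length $r+K+L-1$. By Lemma 6,

$$m_{r+K+L-1}\ge\frac{2\varepsilon\lambda^r}{(K+2)!}\qquad(r\ge0).$$

Hence $\mu\ge\lambda$. Letting $\lambda\to2+\cos(\pi/L)$ and then $L\to\infty$ gives $\mu\ge3$. This completes the proof of Theorem 4. ∎
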